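\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title{The Optimal Decay Condition for Spectral Stability of Unitary Network Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
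\begin{document}
\maketitle

\begin{abstract}
We determine how fast a unitary network model must approach a translation invariant one to exclude singular continuous spectrum away from thresholds. If $\epsilon_l$ is the size of $|j|\,\|C(j)-1\|$ on the $l$-th dyadic shell, the known sufficient condition is $\sum\epsilon_l<\infty$. We prove that $\sum\epsilon_l^2<\infty$ suffices, by extending unitary Mourre theory below the class ${\cal C}^{1,1}$. For smooth symbols in any dimension $d\geq2$, we show that this condition cannot be weakened.
\end{abstract}

\section{Introduction}

Quantum walks, the Chalker-Coddington model and CMV matrices all describe a quantum particle moving on a lattice in discrete time. For an asymptotically homogeneous network, the evolution operator takes the form $U=\widehat M{\bf C}$. Here $\widehat M$ is translation invariant, with a unitary matrix symbol $M$ on $\bT^d$, and ${\bf C}$ multiplies by unitary matrices $C(j)$ that tend to $1$ at infinity.

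Asch, Bourget and Joye \cite{abj} proved that $U$ has no singular continuous spectrum away from the crossings and critical values of the bands, provided $M\in C^3$ and
\begin{equation}\label{old}
\sum_l\epsilon_l<\infty,\qquad\mbox{where }\ \epsilon_l=2^l\sup_{2^l\le|j|<2^{l+1}}\|C(j)-1\|.
\end{equation}
They use the unitary version \cite{abc,frt} of Mourre's method \cite{mo}. Condition (\ref{old}) puts $U$ in the class ${\cal C}^{1,1}(A)$ of a conjugate operator $A$, and this class is optimal for the limiting absorption principle \cite[Appendix 7.B]{abg}. Later commutator arguments for quantum walks, such as \cite{rst}, work within it. For the larger class $C^{1,u}(A)$, Gol\'enia and Mandich \cite{gm} obtained propagation estimates, but left the nature of the continuous spectrum open.

More is known in dimension one, where transfer matrices are available. Singular continuous spectrum is absent for $O(1/|j|)$ perturbations of the free Schr\"odinger and CMV operators \cite{ki,da}, and for two-state walks with coins of bounded variation \cite{msw}. In higher dimensions, Becker and Yang \cite{by} recently disproved Simon's $L^2$ conjecture, with potentials much larger than those considered here. To our knowledge, for $d\ge2$ it was not known whether (\ref{old}) can be relaxed, nor whether $C(j)-1=o(1/|j|)$ is enough.\\

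We show that the correct condition is $\sum_l\epsilon_l^2<\infty$. Theorem \ref{main} states that it is sufficient. It also allows band crossings, symbols of class $C^{1,\alpha}$, and a matrix valued long range part in ${\bf C}$. Theorem \ref{sharp} states that the condition is necessary in every dimension $d\geq2$, already for $C^\infty$ symbols satisfying the assumptions of \cite{abj}. In particular, $\|C(j)-1\|=O(|j|^{-1}(\log|j|)^{-a})$ excludes singular continuous spectrum for $a>1/2$, and in general does not for $a=1/2$. Condition (\ref{old}) requires $a>1$. The symbol in our counterexample is not analytic, and we do not know whether the condition is necessary for analytic symbols.

For sufficiency, we use Mourre's differential inequality, in the regularized form of \cite{abg}, to bound the logarithmic derivative of a resolvent matrix element instead of the matrix element itself. A square function argument then applies. Square Dini conditions play the same role in the function theory of Carleson \cite{ca} and Aleksandrov, Anderson and Nicolau \cite{aan}. The treatment of crossings is a local form of an idea of G\'erard and Nier \cite{gn}.

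For necessity, we build a symbol that sends each quasienergy in its own direction, and we place weak random mirrors on each ray. The argument borrows random transfer matrices from \cite{kls}, truncation of solutions from \cite{jl} and Baire's theorem from \cite{si}. The scheme of concentrating waves, reflecting them, and restoring the inner perturbation by a resolvent identity also appears in \cite{by}, with a different mechanism.

Section \ref{models} fixes the setting. Section \ref{secmourre} states both theorems and proves the first, and Section \ref{secsharp} proves the second. Section \ref{app} returns to the standard models.

\section{Unitary Network Models}\label{models}

We identify $\bT=\bR/2\pi\bZ$ with the unit circle, and write $|O|$ for the normalized Lebesgue measure of $O\subset\bT$. The Fourier transform ${\cal F}e^{ij\cdot x}=|j\ket$ identifies $L^2(\bT^d;\bC^{d'})$ with $l^2(\bZ^d;\bC^{d'})$, and $-i\nabla$ with the position operator $J$. For a continuous $M:\bT^d\to U(d')$ and matrices $C(j)\in U(d')$, set
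\[
\widehat M={\cal F}M{\cal F}^{-1},\qquad{\bf C}=\sum_jC(j)\otimes|j\ket\bra j|,\qquad U=\widehat M{\bf C}.
\]
We write $\sigma(M)=\bigcup_x\sigma(M(x))$, and $\mu_\psi$ for the spectral measure of $U$ in the vector $\psi$.

A symmetric quantum walk with coins $C_\infty C(j)\in U(2d)$ corresponds to
\begin{equation}\label{qw}
M(x)=\mbox{diag}(e^{ix_1},e^{-ix_1},\dots,e^{ix_d},e^{-ix_d})\,C_\infty .
\end{equation}
The Chalker-Coddington model is unitarily equivalent to ${\bf D}\widehat M$, where $M:\bT^2\to U(4)$ is a trigonometric polynomial and the matrices $D(j)$ are diagonal \cite[Section 2.2]{abj}.

Let $|j|$ be the maximum norm and $f_1,\dots,f_d$ the canonical basis of $\bZ^d$. The shells are $\Lambda_0=\{|j|<2\}$ and $\Lambda_l=\{2^l\le|j|<2^{l+1}\}$ for $l\geq1$. For a matrix valued function $V$ on $\bZ^d$, put
\[
\epsilon_l(V)=2^l\sup_{j\in\Lambda_l}\|V(j)\|,\qquad
\epsilon'_l(V)=\sup_{|j|\geq2^l}\max_k\,|j|\,\|V(j+f_k)-V(j)\| .
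\]
The hypothesis of \cite{abj} is $\int_1^\infty\sup_{ar\le|j|\le br}\|C(j)-1\|\,dr<\infty$ for some $0<a<b$. It is equivalent to (\ref{old}).

\section{Mourre Theory under a Square Summability Condition}\label{secmourre}

For $M\in C^1$ and $v\in\bR^d$, the Hermitian matrix $\cV_v(x)=-iM^*(x)(v\cdot\nabla)M(x)$ is the velocity in the direction $v$.

\begin{defin}
A point $\theta\in\bT$ is a threshold if there is $x\in\bT^d$ such that $\ker(M(x)-e^{i\theta})\neq\{0\}$ and none of the forms $\cV_v(x)$, $v\in\bR^d$, is positive definite on this kernel. The set of thresholds is denoted by $\tau_M$.
\end{defin}

In \cite{abj}, an open set $\Delta$ is called $M$-good if the closure of $\{x:\sigma(M(x))\cap\Delta\neq\emptyset\}$ is covered by finitely many disjoint connected open sets, on each of which the eigenvalues of $M$ neither cross nor have critical points. By first order perturbation theory, such a set does not meet $\tau_M$.

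\begin{defin}
The operator ${\bf C}$ is admissible if $C(j)=1+V(j)+W(j)$, where $W(j)\to0$ at infinity and
\[
\sum_l\epsilon_l(V)^2+\sum_l\epsilon'_l(W)^2<\infty .
\]
\end{defin}

\begin{thm}\label{main}
Let $M\in C^1(\bT^d;U(d'))$, and assume that the modulus of continuity $\omega$ of $\nabla M$ satisfies $\int_0^1\omega(t)^2\,dt/t<\infty$. Let ${\bf C}$ be admissible and $U=\widehat M{\bf C}$. Then $\tau_M$ is closed, and
\begin{enumerate}
\item $\sigma_{sc}(U)\subset\tau_M$ and $\sigma_{ac}(U)\setminus\tau_M=\sigma(M)\setminus\tau_M$;
\item each compact subset of $\bT\setminus\tau_M$ contains finitely many eigenvalues of $U$, counted with multiplicity;
\item if $|J|\psi\in l^2$, then away from thresholds and eigenvalues $\mu_\psi$ has a density in $L^p_{\rm loc}$ for every $p<\infty$.
\end{enumerate}
If $M$ is analytic, then $\tau_M$ is finite and $\sigma_{sc}(U)=\emptyset$.
\end{thm}

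\begin{thm}\label{sharp}
Let $d\geq2$. There are $M\in C^\infty(\bT^d;U(2))$ and a nonempty open $M$-good arc $\Delta$ with the following property. For every sequence $\epsilon_l\geq0$ with $\sum\epsilon_l^2=\infty$, there are diagonal unitary matrices $C(j)$ such that $\epsilon_l(C-1)\leq\epsilon_l$ for all $l$ and
\[
\Delta\subset\sigma_{sc}(\widehat M{\bf C}).
\]
\end{thm}

\begin{rem}
For $d\geq2$, the bounds $\epsilon_l(C-1)\le\epsilon_l$ therefore exclude singular continuous spectrum on $M$-good sets, for all smooth $M$, if and only if $\sum\epsilon_l^2<\infty$.
\end{rem}

\subsection{Unitary Mourre Theory below ${\cal C}^{1,1}$}

Let $A$ be self-adjoint on a Hilbert space. For bounded $T$, write
\[
\cW_tT=e^{itA}Te^{-itA},\qquad\delta_t(T)=\|\cW_tT+\cW_{-t}T-2T\| .
\]
We say $T\in C^1(A)$ if $t\mapsto\cW_tT$ is strongly $C^1$; its derivative at $0$ is then $i[A,T]$. We say $T\in C^{1,u}(A)$ if this map is $C^1$ in norm, and $T\in{\cal C}^{1,q}(A)$ if $\delta_t(T)/t\in L^q((0,1),dt/t)$. The class $C^1(A)\cap{\cal C}^{1,2}(A)$ contains ${\cal C}^{1,1}(A)$. It is an algebra, because
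\[
\delta_t(ST)\le\delta_t(S)\|T\|+\|S\|\delta_t(T)+2t^2\|[A,S]\|\,\|[A,T]\| .
\]

Let $U\in C^1(A)$ be unitary, with spectral projections $E_\Delta$, and let $B=U^*[A,U]$. A Mourre estimate holds on $\Delta$ if $E_\Delta BE_\Delta\geq cE_\Delta+K$ with $c>0$ and $K$ compact. By the virial theorem, $\Delta$ then contains finitely many eigenvalues, counted with multiplicity \cite[Section 3.1]{abj}.

\begin{thm}\label{abstract}
Let $U\in C^1(A)\cap{\cal C}^{1,2}(A)$ be unitary and satisfy a Mourre estimate on an open set $\Delta$. For $\psi\in{\cal D}(A)$, the measure $\mu_\psi$ is absolutely continuous on $\Delta\setminus\sigma_{pp}(U)$, with a density in $L^p_{\rm loc}$ for all $p<\infty$. Hence $\sigma_{sc}(U)\cap\Delta=\emptyset$.
\end{thm}

\noindent{\bf Proof.} Multiplying $U$ by a phase, we may work near the point $1$, which lies in $\Delta$ and is not an eigenvalue. Shrinking $\Delta$ removes $K$. Since $1-E_\Delta\le C|U-1|^2$, there are $c,K_0>0$ such that
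\begin{equation}\label{strict}
B\geq c-K_0|U-1|^2 .
\end{equation}

{\it Step 1: regularization.} For a Schwartz function $\varphi(\xi)=\int k(t)e^{it\xi}dt$, set $\varphi(s\,\ad)U=\int k(t)\,\cW_{st}U\,dt$. This calculus is multiplicative in $\varphi$. Take $\varphi(\xi)=(1-\xi)e^{-\xi^2/2}$. An integration by parts gives
\begin{equation}\label{Ts}
T_s:=\varphi(s\,\ad)U=\frac1{\sqrt{2\pi}}\int e^{-t^2/2}\,\cW_{st}\big(U(1-sB)\big)\,dt .
\end{equation}
Thus $T_s\to U$ in norm as $s\to0$. For $s>0$,
\[
\partial_sT_s+[A,T_s]=s^{-1}\widetilde\varphi(s\,\ad)U,\qquad
\widetilde\varphi=\xi(\varphi+\varphi')=(\xi-2)e^{-\xi^2/4}\cdot\xi^2e^{-\xi^2/4}.
\]
The kernel $k_1$ of the last factor is even and has integral zero. Therefore
\[
\varrho(s):=\|\partial_sT_s+[A,T_s]\|\le\frac Cs\int|k_1(t)|\,\delta_{st}(U)\,dt ,
\]
and Minkowski's inequality gives $\varrho\in L^2(ds/s)$.

{\it Step 2: accretivity.} Write $z=e^{i\theta-y}$ and $S=U(1-sB)$. By (\ref{strict}),
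\[
\|Su\|^2\le(1-2cs+Cs^2)\|u\|^2+2K_0s\|(U-1)u\|^2 .
\]
Also $\|(U-1)u\|\le\|(1-zS)u\|+C(|z-1|+s)\|u\|$. So for a small $r_0$, and for $s,|\theta|,|y|\le r_0$,
\[
\|Su\|^2\le(1-cs)\|u\|^2+4K_0s\|(1-zS)u\|^2 .
\]
Insert this in the identity
\[
2\re\bra u,(1-zS)u\ket=\|u\|^2-|z|^2\|Su\|^2+\|(1-zS)u\|^2 .
\]
It follows that $\re(1-zS)\geq c_1(|y|+s)$, with $c_1>0$, on the domain
\[
\Omega_s=\{|\theta|<r_0,\ -cs/4<y<r_0\}.
\]
By (\ref{Ts}), the same inequality holds for $\re(1-zT_s)$. Hence $G=(1-zT_s)^{-1}$ is holomorphic on $\Omega_s$, and $F(z,s)=\bra\psi,G\psi\ket$ satisfies
\begin{equation}\label{quad}
\|G\psi\|^2+\|G^*\psi\|^2\le\frac{C\,\re F}{|y|+s}.
\end{equation}

{\it Step 3: the logarithmic derivative.} Put $f=1+F$, so that $\re f\geq1$. We have
\[
\partial_sG=zG\big(\partial_sT_s+[A,T_s]\big)G-[A,G].
\]
With (\ref{quad}) and $\psi\in{\cal D}(A)$, this gives
\[
|\partial_s\log f|\le C\varrho(s)(|y|+s)^{-1}+C(|y|+s)^{-1/2}\qquad\mbox{on }\Omega_s .
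\]
Let $|\theta|<r_0/2$ and $0<y<r_0/2$. A disc around $z$ whose radius is a small multiple of $y+s$ lies in $\Omega_s$. Cauchy's estimate then gives
\[
|\partial_z\partial_s\log f|\le C\varrho(s)(y+s)^{-2}+C(y+s)^{-3/2}.
\]
At $s=r_0$ the function $\partial_z\log f$ is bounded. Integrating in $s$, we obtain
\begin{equation}\label{logder}
y\,|\partial_z\log f(z,0)|\le\sigma(y):=C\sqrt y+C\int_0^{r_0}\frac{ys}{(y+s)^2}\,\varrho(s)\,\frac{ds}s .
\end{equation}
Young's inequality on the multiplicative group shows that $\sigma\in L^2((0,1),dy/y)$.

{\it Step 4: the square function.} Now let $f=f(\cdot,0)$. By (\ref{logder}) and Cauchy-Schwarz, $|\log f|\le C\sqrt{\log(1/y)}$. Thus $|f|^p\le C_p/y$ for every $p$. Since $f$ is holomorphic in $\theta+iy$ and has no zeros,
\[
(\partial_\theta^2+\partial_y^2)|f|^p=p^2|f|^p\,|z\,\partial_z\log f|^2\le p^2\sigma(y)^2y^{-2}|f|^p .
\]
Take $0\le\chi\in C_c^\infty((-r_0/2,r_0/2))$ and set $m(y)=\int\chi|f|^p\,d\theta$. Integrating by parts in $\theta$ gives $m''\le p^2\sigma^2y^{-2}m+C/y$. Taylor's formula at $y_0=r_0/4$ then yields
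\[
m(y)\le C+p^2\int_y^{y_0}\sigma(t)^2\,m(t)\,\frac{dt}t .
\]
By Gronwall's lemma, $m$ stays bounded as $y\to0$. Since $2\re F(z,0)-\|\psi\|^2$ is the Poisson integral of $\mu_\psi$ at $\bar z$, the measure $\mu_\psi$ has an $L^p$ density near $1$. The last assertion follows because ${\cal D}(A)$ is dense. \ep

\subsection{Proof of Theorem \ref{main}}\label{secproof}

\begin{lem}\label{field}
Let $M\in C^1$ and $\theta\notin\tau_M$. There are a trigonometric polynomial $X:\bT^d\to\bR^d$ and constants $c,K_0>0$ such that
\begin{equation}\label{fiber}
\cV_{X(x)}(x)\geq c-K_0|M(x)-e^{i\theta}|^2\qquad\mbox{for all }x .
\end{equation}
The set $\tau_M$ is closed, and it is finite if $M$ is analytic.
\end{lem}

\noindent{\bf Proof.} Given $x_0$, choose $v$ such that $\cV_v(x_0)$ is positive definite on $\ker(M(x_0)-e^{i\theta})$. For large $K_0$, the matrix $\cV_v(x)+K_0|M(x)-e^{i\theta}|^2$ is positive definite at $x_0$, hence near $x_0$. Since $\cV_v$ is linear in $v$, a finite partition of unity gives (\ref{fiber}) with a continuous $X$. We approximate this $X$ uniformly by a trigonometric polynomial. By (\ref{fiber}), the points near $\theta$ are not thresholds.

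Let $M$ be analytic. The set of pairs $(\theta,x)\in[0,2\pi]^{1+d}$ occurring in the definition of a threshold is definable in the o-minimal structure $\bR_{\rm an}$. We use three standard properties of this structure \cite{dm}: infinite definable subsets of $\bR$ contain intervals, definable families admit definable selections, and definable functions of one variable are piecewise $C^1$.

Suppose $\tau_M$ is infinite. Then on some interval there is a $C^1$ curve $\theta\mapsto(\theta,x(\theta))$ of such pairs, along which the projection $\Pi(\theta)$ onto $\ker(M(x(\theta))-e^{i\theta})$ is $C^1$. Differentiate $M(x(\theta))\Pi=e^{i\theta}\Pi$ and multiply by $\Pi$ on the left. This gives $\Pi\cV_v\Pi=\Pi$ for $v=x'(\theta)$, a contradiction. \ep

Fix $\theta\notin\tau_M$ and let $A=\frac12(X\cdot J+J\cdot X)$. On $L^2(\bT^d)$, this operator generates the unitary group induced by the flow $\Phi_t$ of $X$. Finitely supported sequences form a core, and ${\cal D}(|J|)\subset{\cal D}(A)$. Since $\cW_tM=M\circ\Phi_t$, we have
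\[
M^*[A,M]=\cV_X,\qquad\delta_t(M)\le Ct\,(\omega(Ct)+t).
\]
Hence $\widehat M\in C^1(A)\cap{\cal C}^{1,2}(A)$.

\begin{lem}\label{coin}
If ${\bf C}$ is admissible, then ${\bf C}\in C^1(A)\cap{\cal C}^{1,2}(A)$ and $[A,{\bf C}]$ is compact.
\end{lem}

\noindent{\bf Proof.} On the lattice, $A$ has finite range, and its matrix elements $A(j,j')=O(1+|j|)$ are scalars. So $[A,V]$ and $D=[A,W]$ have finite range and matrix elements tending to zero. They are therefore compact.

If the matrix of $T$ is supported in $|j|,|j'|\le C2^l$, then $\|[A,T]\|\le C'2^l\|T\|$. Apply this twice to $V_l=1_{\Lambda_l}V$. We get
\[
\frac{\delta_t(V)}t\le\frac1t\sum_l\min\big(4\|V_l\|,\,t^2\|[A,[A,V_l]]\|\big)\le C\sum_l\epsilon_l(V)\min\big((2^lt)^{-1},2^lt\big).
\]
The right side is in $L^2(dt/t)$ by Young's inequality.

For large $N$ we have $\|1_{|j|\geq2^N}D\|\le C\epsilon'_{N-1}(W)$. In particular, the norms $\|1_{\Lambda_l}D\|$ are square summable. For $2^{-N-1}<t\le2^{-N}$,
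\[
\frac{\delta_t(W)}t\le2\sup_{|s|\le t}\|\cW_sD-D\|\le C\sum_{l<N}2^{l-N}\|1_{\Lambda_l}D\|+C\epsilon'_{N-1}(W).
\]
The right side is square summable in $N$. \ep

\noindent{\bf End of the proof of Theorem \ref{main}.} We now know that $U\in C^1(A)\cap{\cal C}^{1,2}(A)$. The operators ${\bf C}-1$ and $[A,{\bf C}]$ are compact, so (\ref{fiber}) gives
\[
U^*[A,U]\geq c-K_0|U-e^{i\theta}|^2+K
\]
with $K$ compact. This implies a Mourre estimate on an arc around $\theta$. The virial theorem gives statement 2. Theorem \ref{abstract} gives statement 3 and $\sigma_{sc}(U)\subset\tau_M$. By Weyl's theorem $\sigma_{ess}(U)=\sigma(M)$, and the rest of statement 1 follows. The analytic case follows from Lemma \ref{field}. \ep

\begin{rem}\label{finite}
The Mourre estimate, and hence statement 2, only require $M\in C^1$ and $\epsilon_l(C-1)\to0$.
\end{rem}

\section{Optimality: Proof of Theorem \ref{sharp}}\label{secsharp}

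It suffices to treat $d=2$. For $d>2$, let $M$ depend on two variables only, and take $C(j)=1$ outside the corresponding coordinate plane. Decreasing the $\epsilon_l$, we may assume that $\epsilon_l\le1/4$ and $\epsilon_l\to0$, while still $\sum\epsilon_l^2=\infty$.

\subsection{The Model}

Write $x=(p,k)\in(-\pi,\pi]^2$ and $j=(m,n)$. Let
\[
P_0=(-\tfrac15,\tfrac15),\qquad P=(P_0+1)\cup(P_0-1),\qquad I=[-\tfrac1{10},\tfrac1{10}].
\]
We choose three smooth functions:
\begin{itemize}
\item an even $\gamma_0$, equal to $\frac12$ on $[0,\frac1{10}]$, strictly decreasing on $[\frac1{10},\frac15]$, and zero beyond;
\item an even $\kappa\in C_c^\infty((-1,1);[0,1])$, equal to $1$ on $[-\frac12,\frac12]$;
\item $\vartheta:\bT^2\to(-1,1)$, with $\vartheta(p,k)=k/p$ on $\overline P\times[-\frac14,\frac14]$.
\end{itemize}
Put $\gamma(p)=\gamma_0(|p|-1)$ and $g(p,k)=\gamma(p)|p|^{-1/2}\kappa(4k)$, so that $0\le g<1$. Define
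\[
{\bf e}=(g,\sqrt{1-g^2}),\qquad M=e^{i\vartheta}\big(2|{\bf e}\ket\bra{\bf e}|-1\big).
\]
The eigenvalues of $M$ are $\pm e^{i\vartheta}$. By Sard's theorem there is an open arc $\Delta\subset I$ whose closure consists of regular values of $\vartheta$. This arc is $M$-good.

Let $\cX$ be the set of $v:\bZ^2\to\bR$ with $\epsilon_l(v)\le\epsilon_l$ for all $l$. It is compact and metrizable in the product topology. For $v\in\cX$ we take $C(j)=\mbox{diag}(e^{iv(j)},1)$. Let ${\bf u}=(1,0)$. We write $\mu_j$ for the spectral measure of $U=\widehat M{\bf C}$ in ${\bf u}\otimes|j\ket$, and $\mu_j'$ for the density of its absolutely continuous part.

The idea behind this choice is as follows. At quasienergy $E\in I$, the vector ${\bf u}$ couples only to the two straight segments $k=Ep$, $p\in P$, of the level set of $\vartheta$. The corresponding waves travel along the line $m+En=0$ without spreading. Different quasienergies use different lines, so one perturbation can resonate with all of them.

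We identify functions of $m\in\bZ$ with functions of $p\in\bT$. Let
\[
\mathfrak h=L^2(P)=L^2(P_0)\otimes\bC^2,
\]
where the first component corresponds to $P_0+1$, and let $\varsigma$ be multiplication by $\mbox{sign}\,p$. For $E\in I$, let $\Gamma_n:L^2(\bT)\to\mathfrak h$ be multiplication by $\gamma(p)e^{iEpn}$. Let $v_n$ be multiplication by $v(\cdot,n)$. If $v$ is finitely supported in $\{n>0\}$, its transfer operator is
\[
T(v)=\prod_{n>0}\big(1+i\varsigma\Gamma_nv_n\Gamma_n^*\big),
\]
with larger $n$ to the left.

\subsection{A Random Mirror}

\begin{prop}\label{mirror}
Let ${\cal Q}$ be a compact subset of the unit ball of $L^2(P_0)$, and let $\eta,R_0>0$. There is a random $v\in\cX$, supported in a fixed finite subset of $\{|m|\le n,\ n>R_0\}$, with the following property. For each $E\in I$ there is a uniformly distributed random angle $\beta$ such that
\[
\bP\Big(\big\|T(v)\big(f\otimes(1,e^{i\beta})\big)\big\|>\eta\Big)<\eta\qquad\mbox{for every }f\in{\cal Q}.
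\]
\end{prop}

\noindent{\bf Proof.} {\it Step 1: layers.} A profile is a real $\chi\in C_c^\infty((q_0,2q_0))$, with $0<q_0\le3/2$. For $2^l<n<2^{l+1}$, put $q_n=2^{l+1}q_0/n$ and $\nu_n=q_n\chi(q_n)/n$. The $l$-th layer is
\[
v(m,n)=2t_l\,\nu_n\,\kappa(m/n)\cos(q_nm+\alpha_l).
\]
The phases $\alpha_l$ are independent and uniform. We require $0\le t_l\le\epsilon_l/(6\|\chi\|_\infty)$, which ensures $v\in\cX$. A block of depth $L$ is a finite sequence of consecutive layers with one profile and $\sum t_l^2=L$. Since $\sum\epsilon_l^2=\infty$, blocks of any profile and any depth exist arbitrarily far out. As the block moves out, $\max t_l\to0$.

In a layer, $\Gamma_nv_n\Gamma_n^*=t_l\nu_nH_n$ with $H_n$ self-adjoint and $\|H_n\|\le1$. Extend functions on $P$ by zero to $\bR$, and define
\[
(H(q,\alpha)f)(p)=\gamma(p)\big(e^{i\alpha}(\gamma f)(p+q)+e^{-i\alpha}(\gamma f)(p-q)\big).
\]
Without the factor $\kappa(m/n)$, we would have exactly
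\[
H_n=H(q_n,\alpha_l'),\qquad\alpha_l'=\alpha_l-2^{l+1}q_0E .
\]
Here reduction modulo $2\pi$ plays no role, because $q_n\le3$. For fixed $E$, the $\alpha'_l$ are again independent and uniform.

For smooth $f$, the sequence $\Gamma_n^*f$ decays rapidly in $|m+En|$, while $\kappa(m/n)=1$ for $|m+En|\le2n/5$. Hence $H_n-H(q_n,\alpha_l')\to0$ strongly as $l\to\infty$. This limit, and all those below, are uniform in $E$ and in the phases.

The $\nu_n$ are the weights of a Riemann sum for $\chi(q)dq$. Expanding the product, the transfer operator of a layer is therefore
\begin{equation}\label{layer}
T_l=1+t_lX_l+t_l^2Y_l+O(t_l^3),\qquad\bE X_l=0 .
\end{equation}
For large $l$, the norms of $X_l,Y_l$ and the constant in the remainder are bounded in terms of $\|\chi\|_{L^1}$ alone. Moreover $X_l-X(\alpha_l')$ and $Y_l-Y(\alpha_l')$ tend to zero strongly, where, with $Z(q)=i\varsigma\chi(q)H(q,\alpha)$,
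\[
X(\alpha)=\int Z(q)\,dq,\qquad Y(\alpha)=\iint_{q<q'}Z(q)Z(q')\,dq\,dq' .
\]

{\it Step 2: a block that compresses the momentum.} We claim the following. Let ${\cal Q}'\subset C_c^\infty(P_0)$ be finite and $\eta_1>0$. Then there is a block beyond $R_0$ whose transfer operator $T'$ has norm at most $2$ and satisfies
\begin{equation}\label{compress}
\bE\|T'(f\otimes\zeta)-h_f\otimes\zeta\|^2\le\eta_1^2
\end{equation}
for $f\in{\cal Q}'$ and $\zeta\in\{(1,0),(0,1)\}$. Here $h_f$ is deterministic and independent of $E$, has the same norm as $f$, and is supported where $\gamma_0=\frac12$.

Fix a nonzero real $\chi_0\in C_c^\infty((\frac1{20},\frac1{10}))$, and take $\chi(q)=\chi_0(q)\cos(Sq)$ with $S$ large. For these $q$, the operator $H(q,\alpha)$ commutes with $\varsigma$. So $Z(q)$ is skew-adjoint and $Y+Y^*=X^2\le0$. The mean $\overline Y$ of $Y(\alpha)$ thus generates a contraction semigroup. Writing $q'=q+u$, we have
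\[
(\overline Yf)(p)=-\sum_\pm\int_0^\infty\!\!\int\chi(q)\chi(q+u)\,\gamma(p)\,\gamma^2(p\pm q)\,(\gamma f)(p\mp u)\,dq\,du .
\]
Use $2\cos(Sq)\cos(S(q+u))=\cos(Su)+\cos(S(2q+u))$, and let $f\in C_c^\infty(P)$. The second term contributes $O(S^{-3})$, by integration by parts in $q$. The first contributes
\[
-\frac12\int_0^\infty\cos(Su)\,G(u)\,du=\frac{G'(0)}{2S^2}+O(S^{-3}),
\]
where
\[
G(u)=\sum_\pm\int\chi_0(q)\chi_0(q+u)\,\gamma(p)\,\gamma^2(p\pm q)\,(\gamma f)(p\mp u)\,dq .
\]
One more integration by parts in $q$ gives
\[
G'(0)=Df:=-bf'-\tfrac12b'f,\qquad b(p)=\gamma^2(p)\int\chi_0^2(q)\big(\gamma^2(p+q)-\gamma^2(p-q)\big)dq .
\]
Thus $\|(2S^2\overline Y-D)f\|=O(1/S)$, uniformly on bounded subsets of $C_c^\infty(P)$.

The unitary group $e^{\tau D}$ transports functions along the flow $\dot p=b(p)$. It acts in the same way on both components of $P$. Seen on $P_0$, the field $b$ is odd, vanishes at the endpoints, and is strictly positive on $(-\frac15,-\frac1{10}]$, by the monotonicity of $\gamma_0$. So there is $\tau$ such that, for all $f\in{\cal Q}'$,
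\[
e^{\tau D}(f\otimes\zeta)=h_f\otimes\zeta,\qquad\mbox{supp}\,h_f\subset[-\tfrac1{10},\tfrac1{10}].
\]
By Duhamel's formula, $e^{2S^2\tau\overline Y}(f\otimes\zeta)=h_f\otimes\zeta+O(1/S)$.

Fix a large $S$, take a block of depth $2S^2\tau$, and move it out. By independence, $\bE T'=\prod\bE T_l$. By (\ref{layer}) and telescoping, this product tends strongly to $e^{2S^2\tau\overline Y}$.

We also have $\|T'\|\le1+o(1)$. Indeed, the kernel of $H_n$ between the two components of $P$ is controlled by $\sum_m\kappa(m/n)e^{im(p-p'\pm q_n)}$. This sum is $O(1/n)$, because $p-p'\pm q_n$ stays away from $2\pi\bZ$. Hence $\|[\varsigma,H_n]\|=O(1/n)$, and $\|1+it_l\nu_n\varsigma H_n\|\le1+O(n^{-2})$. Consequently
\[
\bE\|T'(f\otimes\zeta)-h_f\otimes\zeta\|^2\le(2+o(1))\|f\|^2-2\re\bra h_f\otimes\zeta,(\bE T')(f\otimes\zeta)\ket .
\]
The right side tends to $O(1/S)$, which proves (\ref{compress}).

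{\it Step 3: a block that reflects.} Behind the first block, place an independent block of depth $L$. Its profile satisfies $\chi\geq0$ and $\int\chi=4$, and is supported in $(2-\delta,2+\delta)$. As $\delta\to0$, the operators $X(\alpha)$ and $Y(\alpha)$ tend strongly to $4i\varsigma H(2,\alpha)$ and to half its square. If $h$ is supported where $\gamma_0=\frac12$, then
\[
4i\varsigma H(2,\alpha)(h\otimes\zeta)=h\otimes\Sigma(\alpha)\zeta,\qquad
\Sigma(\alpha)=\begin{pmatrix}0&ie^{-i\alpha}\\-ie^{i\alpha}&0\end{pmatrix},\qquad\Sigma(\alpha)^2=1 .
\]
Let $\Xi_l$ be the ordered product of the matrices $\exp(t_{l'}\Sigma(\alpha'_{l'}))$ over the layers $l'\le l$ of this block. Write the full product as
\[
\Xi=\begin{pmatrix}{\sf a}&{\sf b}\\ \bar{\sf b}&\bar{\sf a}\end{pmatrix},\qquad|{\sf a}|^2-|{\sf b}|^2=1 .
\]
Each layer increases $\log|{\sf a}|$ by
\[
\log\cosh t_l+\log\big|1+ie^{-i\alpha_l'}\tanh t_l\;\bar{\sf b}_{l-1}/{\sf a}_{l-1}\big| .
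\]
The second term is $O(t_l)$ and has conditional mean zero. For small $t_l$, the variable $\log|{\sf a}|$ therefore has mean at least $L/3$ and variance at most $CL$. Hence
\begin{equation}\label{growth}
\bP\big(|{\sf a}|<e^{L/4}\big)\le C/L .
\end{equation}
Almost surely ${\sf b}\neq0$, and we define $\beta$ by ${\sf b}e^{i\beta}/{\sf a}<0$. Then
\[
|\Xi(1,e^{i\beta})|=\sqrt2\,(|{\sf a}|-|{\sf b}|)\le\sqrt2/|{\sf a}| .
\]
A common shift of the $\alpha_l'$ rotates ${\sf b}$ and fixes ${\sf a}$, so $\beta$ is uniformly distributed.

{\it Step 4: comparison.} Let ${\cal Q}'\subset C_c^\infty(P_0)$ be a finite $\eta_1$-net for ${\cal Q}$ inside the unit ball. Given $f\in{\cal Q}$, pick $f'\in{\cal Q}'$ within $\eta_1$ of $f$, and put $h=h_{f'}$. For a basis vector $\zeta$, and $l$ running through the second block, set
\[
y_l=T_lT_{l-1}\cdots T'(f\otimes\zeta)-h\otimes\Xi_l\zeta .
\]
By (\ref{compress}), the initial value satisfies $\bE\|y\|^2\le9\eta_1^2$. Next, $y_l=T_ly_{l-1}+d_l$, where
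\[
d_l=\big(T_l-1\otimes e^{t_l\Sigma(\alpha_l')}\big)(h\otimes\Xi_{l-1}\zeta).
\]
Let $\bE_l$ denote the average over $\alpha_l$. Take $\delta$ small, and then move the block far out. By (\ref{layer}) and Step 3,
\[
\|d_l\|\le\eta_1t_l|\Xi_{l-1}\zeta|,\qquad\|\bE_ld_l\|\le\eta_1t_l^2|\Xi_{l-1}\zeta| .
\]
Also $\|T_l-1\|\le Ct_l$ and $\|\bE_lT_l-1\|\le Ct_l^2$. The constant $C$ is absolute, because $\|\chi\|_{L^1}=4$. Splitting $y_l$ into its conditional mean and its fluctuation gives
\[
\bE\|y_l\|^2\le(1+Ct_l^2)\,\bE\|y_{l-1}\|^2+C\eta_1^2t_l^2\,\bE|\Xi_{l-1}\zeta|^2 .
\]
Since $\bE|\Xi_l\zeta|^2\le e^{2L}$, the final value satisfies $\bE\|y\|^2\le Ce^{CL}\eta_1^2$.

Let $y^{(1)},y^{(2)}$ be the final values for the two basis vectors. By linearity,
\[
\|T(v)(f\otimes(1,e^{i\beta}))\|\le\sqrt2/|{\sf a}|+\|y^{(1)}\|+\|y^{(2)}\| .
\]
Choose first $L$ large, using (\ref{growth}). Then choose $\eta_1$ small, using Chebyshev's inequality. Finally choose the two blocks as above. \ep

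\subsection{Small Spectral Densities}

\begin{prop}\label{small}
For every $N\geq1$ there is a finitely supported $v^N\in\cX$, vanishing on $\{|j|\le N\}$, such that
\[
\big|\{E\in I:\mu_j'(E)>1/N\}\big|<1/N\qquad\mbox{for all }|j|\le N .
\]
\end{prop}

\noindent{\bf Proof.} Constants may depend on $N$, but not on $\eta$, $R_0$ or $E$. Let ${\cal Q}$ consist of the two components of the functions $\varsigma\gamma e^{i(m+En)p}\in\mathfrak h$, for $|(m,n)|\le N$ and $E\in I$, together with their reflections in $P_0$. Let $\eta$ be small and $R_0=N+\eta^{-12}$. Take independent copies $v^\pm$ of the random function of Proposition \ref{mirror}, with angles $\beta_\pm$, and set
\[
v(j)=v^+(j)+v^-(-j).
\]
Fix $E\in I$ and $j_0=(m_0,n_0)$ with $|j_0|\le N$. Put $z=e^{iE}$ and $\psi=|j_0\ket$. A subscript $n$ denotes the restriction of a function on $\bZ^2$ to the row $n$.

{\it Step 1: a small solution of the transfer equation.} Put $n^*=n$ for $n\geq0$ and $n^*=n+1$ for $n<0$. Consider the equation
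\begin{equation}\label{rec}
a_{n+1}-a_n=\varsigma\Gamma_n\xi_n,\qquad\xi_n=\psi_n+iv_n\Gamma_n^*a_{n^*},\qquad a_n\in\mathfrak h .
\end{equation}
To the right of the source, solutions are propagated by $T(v^+)$. To the left, they are propagated by ${\cal I}T(v^-){\cal I}$, where ${\cal I}$ is the reflection $p\mapsto-p$. This is because ${\cal I}\Gamma_{-n}{\cal I}=\Gamma_n$ and ${\cal I}\varsigma{\cal I}=-\varsigma$.

The jump at the source is $\varsigma\Gamma_{n_0}\psi_{n_0}=f_1\otimes(1,0)+f_2\otimes(0,1)$, with $f_1,f_2\in{\cal Q}$. Let $\zeta_+=(1,e^{i\beta_+})$ and $\zeta_-=(e^{i\beta_-},1)$. Outside an event of probability at most $C\sqrt\eta$, two things hold. First, $|\det(\zeta_+,\zeta_-)|\geq\sqrt\eta$. Second, the transfer operator on the side $\pm$ maps $f_1\otimes\zeta_\pm$ and $f_2\otimes\zeta_\pm$ to vectors of norm at most $\eta$. We work outside this exceptional event.

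Expand $(1,0)$ and $(0,1)$ in the basis $\zeta_\pm$. The coefficients are at most $\eta^{-1/2}$ in modulus. Take the $\zeta_+$ part of the jump as $a_{n_0+1}$, and minus its $\zeta_-$ part as $a_{n_0}$. This defines a solution of (\ref{rec}) with
\begin{equation}\label{far}
\|a_n\|\le2\sqrt\eta\qquad\mbox{for all large }|n| .
\end{equation}
Since $\|v_n\|\le1/(2|n|)$ and $\|\Gamma_n\|\le1/2$, we also have, for all $n$,
\begin{equation}\label{apriori}
\|a_n\|\le C\eta^{-1/2}\bra n\ket^{1/8},\qquad\|\xi_n\|\le C\eta^{-1/2}\bra n\ket^{-7/8}.
\end{equation}

{\it Step 2: an approximate solution on the lattice.} For $p\in P$, let
\[
{\bf h}(p)=-|p|^{1/2}\,{\bf e}(p,Ep),\qquad\lambda(p,k)=e^{-i(k-Ep)}-1 .
\]
Since $M{\bf h}=z{\bf h}$ at $k=Ep$, the function ${\bf r}=(1-zM^*){\bf h}/\lambda$ is smooth on $\overline P\times\bT$. Extend ${\bf h}$ and ${\bf r}$ by zero for $p\notin P$. Define
\[
{\bf q}=(1-zM^*)^{-1}{\bf u}-\frac{\varsigma\gamma{\bf h}}\lambda
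=\frac{g\,{\bf e}}{1-e^{i(E-\vartheta)}}+\frac{{\bf u}-g\,{\bf e}}{1+e^{i(E-\vartheta)}}-\frac{\varsigma\gamma{\bf h}}\lambda .
\]
On the support of $g$ we have $\vartheta-E=(k-Ep)/p$. So the first and third fractions have the same polar part $\varsigma\gamma|p|^{1/2}{\bf e}(p,Ep)/(i(k-Ep))$, and ${\bf q}$ is smooth on $\bT^2$, uniformly in $E$.

The multipliers $M^*$, ${\bf r}$ and ${\bf q}$ act on bounded sequences of rows as convolutions in $n$ with rapidly decaying kernels. By (\ref{rec}), $\lambda$ maps the sequence $e^{-iEpn}a_n$ to $\varsigma\gamma\xi_n$. Put
\[
w_n={\bf h}\,e^{-iEpn}a_n+(\widehat{\bf q}\,\xi)_n .
\]
Since $(1-zM^*){\bf q}={\bf u}-\varsigma\gamma{\bf r}$, we obtain $(1-z\widehat M^*)w=\xi\,{\bf u}$.

The first component of $w_n$ is $-\Gamma_n^*a_n+(\widehat q_1\xi)_n$, where $q_1$ is the first component of ${\bf q}$. Using $1-zU^*={\bf C}^*({\bf C}-z\widehat M^*)$, we find
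\begin{equation}\label{approx}
(1-zU^*)w=(\psi+e^{-iv}\rho)\,{\bf u},
\end{equation}
where
\[
\rho_n=iv_n\Gamma_n^*(a_{n^*}-a_n)-(e^{iv_n}-1-iv_n)\Gamma_n^*a_n+(e^{iv_n}-1)(\widehat q_1\xi)_n .
\]
By (\ref{apriori}), $\|\rho_n\|\le C\eta^{-1/2}|n|^{-15/8}$. Moreover, $\rho$ is finitely supported in $\{|m|\le|n|,\ |n|>R_0\}$. Hence
\begin{equation}\label{error}
\sum_j\bra j\ket^{5/2}|\rho(j)|^2\le C\eta^{-1}\sum_{|n|>R_0}|n|^{-5/4}\le C\eta^2 .
\end{equation}

{\it Step 3: the density.} For $0<r<1$, consider the norm
\[
\|\phi\|_r=\sqrt{1-r^2}\,\|(1-rzU^*)^{-1}\phi\| .
\]
Its square is the Poisson integral of $\mu_\phi$ at $rz$. So for almost every $E$, $\|{\bf u}\otimes|j\ket\|_r^2\to\mu_j'(E)$ as $r\to1$, for all $j$. For $r=1-1/R$, the spectral theorem gives
\[
\|(1-zU^*)\phi\|_r\le CR^{-1/2}\|\phi\|,\qquad\|\phi\|_r\le CR^{1/2}\|\phi\| .
\]
By (\ref{far}), $\limsup_{|n|\to\infty}\|w_n\|\le C\sqrt\eta$. Let $\kappa_R$ be multiplication by $\kappa(n/R)$. Because the kernel of $\widehat M^*$ decays rapidly,
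\[
\limsup_{R\to\infty}\Big(R^{-1/2}\|\kappa_Rw\|+R^{1/2}\|[\widehat M^*,\kappa_R]w\|\Big)\le C\sqrt\eta .
\]
Multiply (\ref{approx}) by $\kappa_R$, take the norm $\|\cdot\|_r$, and let $R\to\infty$. With (\ref{error}), we get for almost every $E$
\[
\sqrt{\mu'_{j_0}(E)}\le C\sqrt\eta+\sum_j|\rho(j)|\sqrt{\mu_j'(E)}\le C\sqrt\eta+C\eta\sqrt{\Omega(E)},
\]
where $\Omega=\sum_j\bra j\ket^{-5/2}\mu_j'$. Since $\int\Omega\le C$, we have $\Omega\le1/\eta$ outside a set of measure $C\eta$.

By Fubini's theorem, the expected measure of $\{E\in I:\mu'_{j_0}(E)>C\eta\}$ is at most $C\sqrt\eta$. Sum over $|j_0|\le N$ and take $\eta$ small. Some realization of $v$ then has the required property. \ep

\subsection{End of the Proof}

For $j\in\bZ^2$ and $\eta>0$, let $\cX_{j,\eta}$ be the set of $v\in\cX$ for which there is an open $O\subset\bT$ with
\[
|O|<\eta,\qquad\mu_j(I\setminus O)<\eta .
\]
The measure $\mu_j$ depends weakly continuously on $v$, and $I\setminus O$ is closed. So $\cX_{j,\eta}$ is open.

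To see that it is dense, let $v^0\in\cX$ be finitely supported, with coin operator ${\bf C}_0$. For large $N$ we have $v^0+v^N\in\cX$, and $v^0+v^N\to v^0$. Let $U_N$ correspond to $v^N$, so that $U_N'=U_N{\bf C}_0$ corresponds to $v^0+v^N$. For $\phi={\bf u}\otimes|j\ket$ and $|z|<1$, the vector $u=(1-z(U_N')^*)^{-1}\phi$ solves
\[
(1-zU_N^*)u={\bf C}_0\phi-({\bf C}_0-1)u .
\]
Letting $z$ tend radially to $e^{iE}$, we obtain almost everywhere
\[
\sqrt{\mu_j'[U_N']}\le\sqrt{\mu_j'[U_N]}+2\sum_{j'\in\,{\rm supp}\,v^0}|c_{j'}|\sqrt{\mu_{j'}'[U_N]} ,
\]
where $c_{j'}$ is the boundary value of the first component of $u(j')$.

Each $c_{j'}$ is the Cauchy transform of a measure of total variation at most $1$. Kolmogorov's theorem \cite{cmr} gives $|\{|c_{j'}|>t\}|\le C/t$, with an absolute constant. By Proposition \ref{small}, $\mu_j'[U_N']$ therefore tends to zero in measure on $I$. Choose $O$ to contain the set where this density exceeds $\eta/2$ in $I$, together with a null set carrying the singular part. This shows that $v^0+v^N\in\cX_{j,\eta}$ for large $N$.

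By Baire's theorem, there is $v\in\cX$ for which every $\mu_j$ is singular on $I$. Let ${\cal K}$ be the smallest reducing subspace of $U$ containing all the vectors ${\bf u}\otimes|j\ket$. Then $U|_{\cal K}$ has no absolutely continuous spectrum in $\Delta$.

The ranges of ${\bf C}-1$ and ${\bf C}^*-1$ lie in ${\cal K}$. So ${\cal K}$ reduces ${\bf C}$, and hence $\widehat M$. The spectral measure of $\widehat M$ in ${\bf u}\otimes|0\ket$ dominates the image of $g^2dx$ under $\vartheta$, whose support contains $I$. By Weyl's theorem, $I\subset\sigma_{ess}(U|_{\cal K})$. By Remark \ref{finite}, each compact subset of $\Delta$ contains finitely many eigenvalues, counted with multiplicity. Hence $\Delta\subset\sigma_{sc}(U)$. Finally, $\epsilon_l(C-1)\le\epsilon_l(v)\le\epsilon_l$. \ep

\begin{rem}
Take $\epsilon_l=(l+1)^{-1/2}$, and let $A$ be as in Section \ref{secproof}. The estimates of Lemma \ref{coin} show that the operator $U$ just constructed belongs to ${\cal C}^{1,q}(A)$ for every $q>2$. It belongs to $C^{1,u}(A)$, because $M$ is smooth and $[A,{\bf C}]$ is compact. It satisfies a Mourre estimate on an arc filled with singular continuous spectrum. Thus the exponent $2$ in Theorem \ref{abstract} is optimal, and the class $C^{1,u}(A)$ studied in \cite{gm} does not exclude singular continuous spectrum.
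\end{rem}

\section{Applications}\label{app}

The symbols of the models in Section \ref{models} are analytic, and ${\bf D}\widehat M$ is unitarily equivalent to $\widehat M{\bf D}$. Theorem \ref{main} therefore gives the following.

\begin{cor}
Let $U$ be a symmetric quantum walk on $\bZ^d$ with admissible ${\bf C}$, or a Chalker-Coddington operator with admissible ${\bf D}$. Then
\[
\sigma_{sc}(U)=\emptyset,\qquad\sigma_{ess}(U)=\sigma(M),\qquad\sigma(M)\setminus\tau_M\subset\sigma_{ac}(U).
\]
Outside the finite set $\tau_M$, the eigenvalues have finite multiplicity and do not accumulate.
\end{cor}

\begin{rems}
i) The corollary applies when $C(j)-1=V(j)+W(j)$ with $W(j)\to0$, and both $V$ and the first differences of $W$ are $O(|j|^{-1}(\log|j|)^{-a})$ for some $a>1/2$.\\
ii) Allowing crossings matters. For (\ref{qw}) with $C_\infty=1$ and $d\geq2$, bands cross at every quasienergy, so no nonempty arc is $M$-good. On the other hand, $\tau_M=\{0,\pi\}$.
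\end{rems}

\end{document}
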